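# A Complexity Dichotomy for Compositional Process Semantics

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A standard way to verify a concurrent reactive system is to replace its components by smaller equivalent ones and then compare the result with a specification. The equivalence should be compositional, so that replacement is sound. It should be coarse, so that the components shrink. It should also be cheap to decide. This paper determines how far these three demands can be met together.

### 1.1 Compositionality

The best-known candidates form van Glabbeek's spectrum [vG01], which runs from bisimilarity, through the simulation semantics, down to the decorated trace semantics. May and must testing [DH84] play the corresponding role for systems with internal behaviour. These are only samples. Infinitely many congruences lie between simulation and trace equivalence alone, and a congruence need not come from a logic, a game or a notion of test.

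### 1.2 Complexity

On finite-state systems, the familiar semantics fall into two groups. Bisimilarity and the simulation semantics are decidable in polynomial time [PT87, BP95]. The decorated trace and testing semantics are PSPACE-complete [KS90, HS96].

Caltais [Cal13] treats the second group uniformly. She determinises transition systems into Moore machines, and adapts Brzozowski's algorithm and bisimulations up to congruence [BP13] to them. Her motivation is that coarser congruences give better reductions. The resulting algorithms are exponential in the worst case. It is natural to ask whether some other congruence, perhaps only slightly coarser than simulation, avoids this cost.

### 1.3 Aim and approach

Our *aim* is to answer this question for all congruences at once.

> **Main theorem.** Let $\equiv$ be an equivalence on finite-state processes that contains bisimilarity and is preserved by parallel composition, renaming and derivatives. Then $\equiv$ is PSPACE-hard, or it is the universal relation, or it is simulation equivalence, or it implies ready simulation equivalence.

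Nothing is assumed about how $\equiv$ is defined. The theorem has three consequences.

- Among the congruences containing ready simulation equivalence, three are decidable in polynomial time and all others are PSPACE-hard.
- Unless P = PSPACE, simulation equivalence is the *coarsest* tractable congruence that preserves traces. Ready simulation equivalence is the coarsest one that preserves failures.
- With internal behaviour, weak simulation and failure simulation equivalence play these roles for may and must testing. Here we consider divergence-free processes and congruences containing coupled similarity.

The *approach* has three steps.

- We start from two inequivalent processes and build from them a second pair, which differs only in whether two properties can hold *at the same state*.
- If $\equiv$ identifies the second pair, then one equation, placed in suitable contexts, lets $\equiv$ form unions of regular languages. This gives PSPACE-hardness.
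- Otherwise we repeat the construction. If it can be repeated forever, then $\equiv$ observes arbitrarily nested conjunctions, and therefore implies simulation equivalence.

### 1.4 Outline

**Section 2** fixes the processes, operators and contexts. **Section 3** proves the dichotomy. **Section 4** transfers it to testing semantics.

| Contribution | Statement |
|---|---|
| Hardness from a single equation | Lemma 3.5 |
| The dichotomy | Theorem 3.9 |
| Coarsest tractable congruences | Corollary 3.10 |
| Refinement preorders | Corollary 3.11 |
| May and must testing | Theorem 4.5 |

### 1.5 Related work

*On the one hand*, there are lower bounds for individual semantics, starting with Kanellakis and Smolka [KS90] and surveyed in [HS96]. There are also bounds for whole intervals. Sawa and Jančar [SJ05] show that every relation between bisimilarity and trace inclusion is P-hard on finite-state systems. Rabinovich [Rab97] proves PSPACE-hardness for the equivalences in that interval when the input is a network of automata. These results do not separate the tractable semantics from the intractable ones.

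Polynomial-time relations strictly between simulation and trace inclusion do exist, such as multipebble and lookahead simulations [Ete02, MC13]. They are not transitive, which is consistent with our theorem.

*On the other hand*, simulation semantics have been characterised by strengthening the observer. Bloom, Istrail and Meyer [BIM95] obtain ready simulation from GSOS contexts. Deng, van Glabbeek, Hennessy and Morgan [DvGHM08] obtain simulation and failure simulation from probabilistic tests. We reach the same relations by requiring an efficient algorithm instead. Valmari [Val13] classifies the linear-time congruences for a similar set of operators, by their discriminating power. We know of no earlier classification of arbitrary congruences by complexity.

Our proofs borrow two tools: contexts as action transducers, due to Larsen and Liu [LL91], and Kozen's theorem on intersections of automata [Koz77].

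## 2 Preliminaries

### 2.1 Processes and their semantics

Fix a countably infinite set $\mathit{Act}$ of actions. A *process* is a state of a finite labelled transition system over $\mathit{Act}$. Internal actions appear only in Section 4.

We write $\mathbf 0$ for a process without transitions, $\alpha.p$ for prefixing, and $w.p$ for prefixing by the letters of a word $w$. The sum $p+q$ is a new state with the transitions of both $p$ and $q$. For a finite set $S$ of processes, put $\alpha.S=\sum_{s\in S}\alpha.s$. Bisimilarity is written $\sim$.

A *simulation* is a relation $R$ such that $p\,R\,q$ and $p\xrightarrow{\alpha}p'$ imply $q\xrightarrow{\alpha}q'$ for some $q'$ with $p'\,R\,q'$. It is a *ready simulation* if related states enable the same actions. The largest such relations are $\le_S$ and $\le_{RS}$. Their kernels $\equiv_S$ and $\equiv_{RS}$ are decidable in polynomial time [BP95].

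*Formulas* are given by
$$\varphi ::= \top \mid \langle\alpha\rangle\varphi \mid \varphi\wedge\varphi \mid \mathrm{ref}(\alpha),$$
where $\mathrm{ref}(\alpha)$ says that $\alpha$ is not enabled. We use two known results.

**Theorem 2.1** ([vG01]). *We have $p\equiv_{RS}q$ iff $p$ and $q$ satisfy the same formulas. We have $p\equiv_S q$ iff they satisfy the same formulas without $\mathrm{ref}$.*

**Theorem 2.2** ([Koz77], by complementation). *Given complete deterministic automata for languages $L_1,\dots,L_m$ over a two-letter alphabet $\Sigma$, it is PSPACE-complete to decide whether $L_1\cup\dots\cup L_m=\Sigma^*$.*

A relation on processes is *PSPACE-hard* if deciding it, for two explicitly given transition systems, is PSPACE-hard under polynomial-time many-one reductions.

### 2.2 Congruences

We use three operators, all from CSP [Hoa85].

- The *parallel composition* $p\parallel_A q$ synchronises on the finite set $A$ and interleaves the other actions.
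- The *renaming* $\rho(p)$, for a finite relation $\rho$ on actions, replaces each $\alpha$-transition by a $\beta$-transition for every $\beta$ with $\alpha\,\rho\,\beta$. Actions outside the domain of $\rho$ are unchanged.
- The *derivative* $p/\alpha$ is the sum of all $p'$ with $p\xrightarrow{\alpha}p'$. This is one step of the powerset construction.

**Definition 2.3** (Congruence). A *congruence* is an equivalence on processes that contains $\sim$ and is preserved by these three operators.

**Example 2.4.** Trace, failure, ready, failure trace, ready trace and possible-futures equivalence are congruences. So are $\equiv_S$, $\equiv_{RS}$ and $\sim$. For parallel composition and renaming this is routine; compare [BFvG04]. For derivatives, the decorated traces of $p/\alpha$ are determined by those of $p$. Likewise, mutual simulations between $p$ and $q$ match the transitions of $p/\alpha$ with those of $q/\alpha$.

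**Example 2.5.** For $k\ge0$, relate two processes if they satisfy the same $\mathrm{ref}$-free formulas with at most $k$ conjunctions. A formula about $p\parallel_A r$ or $\rho(p)$ translates into a disjunction of formulas about $p$, each with no more conjunctions. Also, $p/\alpha\models\langle\beta\rangle\varphi$ iff $p\models\langle\alpha\rangle\langle\beta\rangle\varphi$. So these relations are congruences. They form an infinite chain from trace equivalence towards $\equiv_S$.

### 2.3 Transducers

**Definition 2.6** (Transducer). A *transducer* $T$ is a finite graph with an initial state, whose edges are labelled $\alpha/\beta$ or $\bullet/\beta$. Applied to a process, it yields a process with states $t[s]$ and the following transitions:

- $t[s]\xrightarrow{\beta}t'[s']$ if there is an edge $t\xrightarrow{\alpha/\beta}t'$ and $s\xrightarrow{\alpha}s'$;
- $t[s]\xrightarrow{\beta}t'[s]$ if there is an edge $t\xrightarrow{\bullet/\beta}t'$.

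We write $T[p]$ for the initial state applied to $p$.

Two kinds of edge recur. An edge *becomes* $r$ if it leads to a copy of the process $r$ made of $\bullet$-edges. An edge *releases* the argument if it leads to a state with a loop $\alpha/\alpha$ for every action of the arguments under consideration. Up to $\sim$, the process then continues as $r$, or as the current state of the argument, respectively.

**Lemma 2.7.** *If $\equiv$ is a congruence and $p\equiv q$, then $T[p]\equiv T[q]$ for every transducer $T$. In particular, $p+r\equiv q+r$ for every $r$.*

*Proof.* Name each edge of $T$ by a fresh action, and let $C$ be $T$ with its edges labelled by their names. Let $\rho$ relate each action $\alpha$ of $p$ or $q$ to the names of the edges reading $\alpha$, and also to one more fresh action $z$. Let $A$ consist of $z$ and the names of all edges that read an action. Renaming each name to its output turns $C\parallel_A\rho(p)$ into $T[p]$, and likewise for $q$.

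For sums, take an initial state with a releasing edge $\alpha/\alpha$ for each action of $p$ and $q$. Add an edge $\bullet/\beta$ that becomes $r'$ for each transition $r\xrightarrow{\beta}r'$. ∎

Conversely, renaming and parallel composition with a fixed process are transducers on any finite alphabet.

## 3 The dichotomy

Throughout this section, $\equiv$ is a congruence and $a,b,c,e$ are distinct actions.

*Organisation of the section.* Section 3.1 turns $\equiv$ into a closure operator on sets of processes. Section 3.2 derives hardness from a single equation. Section 3.3 shows what $\equiv$ must observe when no such equation holds. Section 3.4 combines the two.

### 3.1 Absorption

**Definition 3.1** (Absorption). A finite set $S$ *absorbs* $p$, written $p\lhd S$, if $a.S+a.p\equiv a.S$.

**Lemma 3.2.** *Absorption is invariant under $\sim$, and has the following properties.*

1. *If $p\in S$, then $p\lhd S$. If $p\lhd S$ and $S\subseteq S'$, then $p\lhd S'$.*
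2. *If $p\lhd S$ and $q\lhd S\cup\{p\}$, then $q\lhd S$.*
3. *If $p\lhd S$, then $T[p]\lhd\{T[s]\mid s\in S\}$ for every transducer $T$.*

*Proof.* Invariance and (1) hold because $\equiv$ contains $\sim$ and is preserved by sums. For (2),
$$a.S+a.q\;\equiv\; a.S+a.p+a.q\;\equiv\; a.S+a.p\;\equiv\; a.S .$$
For (3), put an edge $a/a$ in front of $T$ and apply Lemma 2.7. ∎

### 3.2 From one equation to hardness

**Definition 3.3** (Gap). A *gap* is a pair of processes $(N,F)$ with $N+F\sim F$ and $N\not\equiv F$. Write $D(p,q)=b.p+c.q$. The *successor* of $(N,F)$ is the pair
$$N^+=a.D(N,N)+a.D(F,N)+a.D(N,F),\qquad F^+=N^++a.D(F,F).$$

Clearly $N^++F^+\sim F^+$. So the successor is again a gap unless $N^+\equiv F^+$.

**Example 3.4.** Let $N=\mathbf 0$ and $F=e.\mathbf 0$. Then $F^+$ satisfies $\langle a\rangle(\langle b\rangle\langle e\rangle\top\wedge\langle c\rangle\langle e\rangle\top)$, while $N^+$ does not. The two have the same ready traces, so ready trace equivalence and all coarser semantics identify them. Possible-futures equivalence separates them, but identifies the next pair $(N^{++},F^{++})$.

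**Lemma 3.5.** *If some gap $(N,F)$ satisfies $N^+\equiv F^+$, then $\equiv$ is PSPACE-hard.*

*Proof.* Let $\Sigma$ be a set of two actions other than $e$. Given a complete deterministic automaton for $L\subseteq\Sigma^*$, define a process $[L]$ as follows. Keep the transitions of the automaton. Add an $e$-transition to $N$ from every state, and an $e$-transition to $F$ from every accepting state. Up to $\sim$, the result depends only on $L$.

*Step 1: unions are absorbed.* We claim that, for all regular $K$ and $L$,
$$[K\cup L]\;\lhd\;\{[\emptyset],[K],[L]\}. \tag{1}$$
Let $T$ have the states of the product of automata for $K$ and $L$, with each $\sigma$-transition labelled $\bullet/\sigma$. At every product state $(u,v)$, add:

- an edge $\bullet/e$ that becomes $N$;
- a releasing edge $b/e$, if $u$ is accepting;
- a releasing edge $c/e$, if $v$ is accepting.

The argument stays idle while letters of $\Sigma$ are produced. Hence the $e$-successors of $(u,v)[D(p,q)]$ are $N$, together with $p$ if $u$ accepts and $q$ if $v$ accepts. Therefore
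$$T[D(N,N)]\sim[\emptyset],\quad T[D(F,N)]\sim[K],\quad T[D(N,F)]\sim[L],\quad T[D(F,F)]\sim[K\cup L].$$
The hypothesis $N^+\equiv F^+$ says exactly that $D(F,F)\lhd\{D(N,N),D(F,N),D(N,F)\}$. So (1) follows from Lemma 3.2(3).

*Step 2: the reduction.* Given $L_1,\dots,L_m$ as in Theorem 2.2, put $S=\{[\emptyset],[L_1],\dots,[L_m]\}$. We ask whether
$$a.S+a.[\Sigma^*]\;\equiv\; a.S. \tag{2}$$
Since $N$ and $F$ are fixed, both sides can be built in polynomial time.

By (1) and Lemma 3.2(1,2), induction on $i$ gives $[L_1\cup\dots\cup L_i]\lhd S$. These unions may be exponentially large, but they do not occur in (2). If the union of all $L_i$ is $\Sigma^*$, we obtain (2).

*Step 3: the converse.* Suppose that (2) holds and that some word $w$ lies in no $L_i$. Take the transducer that copies the letters of $w$ in order and then has a releasing edge $e/e$. Up to $\sim$, it maps every member of $S$ to $w.e.N$, and it maps $[\Sigma^*]$ to $w.(e.N+e.F)$. By Lemma 3.2(3),
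$$a.w.e.N+a.w.(e.N+e.F)\;\equiv\; a.w.e.N .$$
Take derivatives by $a$, by the letters of $w$, and by $e$. This gives $N+F\equiv N$, and hence $F\equiv N$, a contradiction.

Thus (2) holds iff $L_1\cup\dots\cup L_m=\Sigma^*$. ∎

### 3.3 From formulas to contexts

**Definition 3.6** (Sensing). A formula $\varphi$ is *sensed in* a pair $(N,F)$ if there is a transducer $T$ such that, for every process $p$,
$$T[p]\sim F\ \text{ if } p\models\varphi,\qquad T[p]\sim N\ \text{ otherwise}.$$

By Lemma 2.7, equivalent processes agree on every formula that is sensed in a gap. The formula $\top$ is sensed in every pair, by a copy of $F$ made of $\bullet$-edges.

**Lemma 3.7.** *If $\varphi$ and $\psi$ are sensed in $(N,F)$, then $\varphi\wedge\psi$ and $\langle\alpha\rangle(\varphi\wedge\psi)$ are sensed in $(N^+,F^+)$.*

*Proof.* Let $T_\varphi$ and $T_\psi$ be the given transducers. Take a new state $m$ with an edge $\bullet/b$ to $T_\varphi$ and an edge $\bullet/c$ to $T_\psi$. For every $s$, the process $m[s]$ is bisimilar to $D(F,F)$ if $s\models\varphi\wedge\psi$. Otherwise it is bisimilar to one of $D(N,N)$, $D(F,N)$ and $D(N,F)$.

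Take a new initial state with three edges $\bullet/a$ that become these last three processes. Add an edge to $m$, labelled $\bullet/a$ for the first formula and $\alpha/a$ for the second. The resulting process has the transitions of $N^+$. Up to $\sim$, it has the further summand $a.D(F,F)$ if the formula holds, and nothing further if it does not. ∎

Refusals need a different idea, because a transducer can only *gain* transitions from an enabled action. We let those extra transitions turn $F$ into $N$.

**Lemma 3.8.** *If $F\le_S N$, then every formula $\mathrm{ref}(\alpha)$ is sensed in $(N,F)$.*

*Proof.* The main states of the transducer are the pairs $(f,n)$ with $f$ reachable from $F$, $n$ reachable from $N$, and $f\le_S n$. The initial state is $(F,N)$. There are two kinds of edge:

- $(f,n)\xrightarrow{\bullet/\beta}(f',n')$, whenever $f\xrightarrow{\beta}f'$, $n\xrightarrow{\beta}n'$ and $f'\le_S n'$;
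- an edge $\alpha/\beta$ from $(f,n)$ that becomes $n'$, whenever $n\xrightarrow{\beta}n'$.

Suppose $p$ refuses $\alpha$. Then only edges of the first kind are used. Every transition of $f$ has such an edge, because $f\le_S n$. So relating $(f,n)[p]$ to $f$ gives a bisimulation.

Suppose $p$ enables $\alpha$. Every edge of either kind projects to a transition of $n$. Every transition of $n$ is available through an edge of the second kind. So relating $(f,n)[p]$ to $n$ gives a bisimulation, together with $\sim$. ∎

### 3.4 The classification

**Theorem 3.9** (Dichotomy). *Let $\equiv$ be a congruence that is not PSPACE-hard. Then $\equiv$ is the universal relation, or it equals $\equiv_S$, or it is contained in $\equiv_{RS}$.*

*Proof.* Let $(N_0,F_0)$ be any gap, and let $(N_{h+1},F_{h+1})$ be the successor of $(N_h,F_h)$. By Lemma 3.5, all these pairs are gaps.

Let $\varphi$ be a formula whose atoms are all sensed in $(N_0,F_0)$. We claim that $\varphi$ is sensed in $(N_h,F_h)$ for all sufficiently large $h$. A formula sensed at level $h$ is also sensed at level $h+1$, by Lemma 3.7 and the equivalence of $\psi$ with $\psi\wedge\psi$. The claim now follows by induction on $\varphi$, using Lemma 3.7 for $\psi\wedge\chi$ and for $\langle\alpha\rangle(\psi\wedge\psi)$. Consequently, equivalent processes agree on $\varphi$.

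Suppose $\equiv$ is not universal, and choose $p\not\equiv q$. The sum $p+q$ cannot be equivalent to both. So one of $(p,p+q)$ and $(q,p+q)$ is a gap. The atom $\top$ is sensed in it, so Theorem 2.1 gives ${\equiv}\subseteq{\equiv_S}$.

Suppose in addition that $\equiv$ differs from $\equiv_S$. Then we can choose $p\not\equiv q$ with $p\equiv_S q$. The resulting gap $(N_0,F_0)$ satisfies $F_0\le_S N_0$. By Lemma 3.8, all atoms are sensed in it. So Theorem 2.1 gives ${\equiv}\subseteq{\equiv_{RS}}$. ∎

**Corollary 3.10.**

1. *The universal relation, $\equiv_S$ and $\equiv_{RS}$ are in P. Every other congruence containing $\equiv_{RS}$ is PSPACE-hard.*
2. *Assume P $\ne$ PSPACE. Among the congruences in P, the coarsest one that implies trace equivalence is $\equiv_S$. The coarsest one that implies failure equivalence, or completed trace equivalence, is $\equiv_{RS}$.*

*Proof.* Both parts follow from Theorem 3.9. For the last claim, note that $a.b.\mathbf 0+a.\mathbf 0\equiv_S a.b.\mathbf 0$, although these processes differ in their failures and in their completed traces. ∎

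The result extends to refinement preorders in which removing a nondeterministic alternative is a refinement.

**Corollary 3.11.** *Let $\sqsubseteq$ be a preorder that is preserved by parallel composition and renaming, satisfies $a.p\sqsubseteq a.p+a.q$ for all $p,q$, and has a congruence $\equiv$ as its kernel. Suppose $\sqsubseteq$ is not PSPACE-hard. If it implies trace inclusion, then it implies $\le_S$. If it implies failure inclusion, then it implies $\le_{RS}$.*

*Proof.* The proof of Lemma 2.7 applies to $\sqsubseteq$. Hence $a.S\sqsubseteq a.S+a.p$ for nonempty $S$, and (2) is equivalent to the single query $a.S+a.[\Sigma^*]\sqsubseteq a.S$. So every gap of $\equiv$ has a gap as its successor. This is all that the proof of Theorem 3.9 needs. As in Corollary 3.10, $\equiv$ is contained in $\equiv_S$ in the first case and in $\equiv_{RS}$ in the second.

Now let $p\sqsubseteq q$. Then $a.p+a.q\sqsubseteq a.q\sqsubseteq a.p+a.q$. These processes are therefore simulation equivalent, or ready simulation equivalent, respectively. Matching the transition to $p$ gives $p\le_S q$, or $p\le_{RS}q$. ∎

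### 3.5 Discussion

Theorem 3.9 gives a sufficient test for intractability. A congruence is PSPACE-hard as soon as it separates two simulation equivalent processes and identifies two that are not ready simulation equivalent. The same holds for any non-universal congruence that identifies two processes which are not simulation equivalent. This covers the decorated trace semantics of Example 2.4 and the whole chain of Example 2.5.

Parallel composition and derivatives are both needed in the hypothesis. Completed simulation equivalence is in P and lies strictly between $\equiv_{RS}$ and $\equiv_S$, but parallel composition does not preserve it. Bisimilarity up to a fixed positive depth is in P and is preserved by parallel composition and renaming, but not by derivatives.

## 4 Testing semantics

We now add the internal action $\tau$. Hiding takes over the role of derivatives. Given a congruence on processes with internal behaviour, we construct a congruence in the sense of Section 2 and apply Theorem 3.9 to it.

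*Organisation of the section.* Section 4.1 gives the definitions, Section 4.2 the encoding, and Section 4.3 the result.

### 4.1 Internal behaviour

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps, and $\approx$ for weak bisimilarity. A state is *stable* if it has no $\tau$-step. A process is *convergent* if it cannot reach a $\tau$-cycle. On convergent processes, *may equivalence* is equality of weak traces, and *must equivalence* is equality of stable failures [DH84, DN87].

A *weak simulation* matches a $\tau$-step by $\Rightarrow$, and an $\alpha$-step by $\Rightarrow\xrightarrow{\alpha}\Rightarrow$. A weak simulation $R$ is:

- a *failure simulation* [DvGHM08] if, whenever $p\,R\,q$ and $p$ is stable and refuses a set $X$, there is a stable $q'$ refusing $X$ with $q\Rightarrow q'$;
- a *coupled simulation* [PS92, vG93] if, whenever $p\,R\,q$, there is $q'$ with $q\Rightarrow q'$ and $q'\,R\,p$.

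Each notion yields an equivalence, by relating two processes in both directions. We call the last one *coupled similarity*. It slightly relaxes $\approx$, by allowing an internal choice to be resolved gradually.

**Definition 4.1** (Weak congruence). A *weak congruence* is an equivalence on convergent processes that contains coupled similarity. It must be preserved by parallel composition, renaming and hiding whenever the results are convergent.

The definition says nothing about divergent processes, so it accommodates both divergence-sensitive and divergence-insensitive semantics. May, must, weak simulation and failure simulation equivalence are weak congruences. The last two are in P, by the usual greatest fixed-point computation on weak transitions.

Transducers may now have the output $\tau$, and the argument performs its own $\tau$-steps freely. Our transducers have no cycle of edges with output $\tau$, so they preserve convergence. Lemma 2.7 holds for them and for weak congruences: in its proof, hide the names of the edges with output $\tau$.

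### 4.2 Encoding processes without internal steps

We treat a *may case* and a *must case* together. For a finite nonempty alphabet $A$, define a background process $B_A$. In the may case it is $\mathbf 0$. In the must case it is a single state with a loop for every action in $A$.

For a $\tau$-free process $p$ over $A$, let $\mathrm{enc}_A(p)$ be obtained by adding, at every state of $p$, a $\tau$-step to $\mathbf 0$ and a $\tau$-step to $B_A$.

**Definition 4.2** (Flat process). A state $s$ is *live* if $s\Rightarrow s'\approx\mathbf 0$ for some $s'$. It is *anchored* if $s\Rightarrow s'\approx B_A$ for some $s'$. A convergent process $z$ over $A$ is *flat* if:

1. $z$ is live and anchored, and the target of every reachable visible transition is anchored;
2. every reachable state is live or anchored;
3. no reachable non-live state can reach a live state.

Its *skeleton* $\mathrm{sk}(z)$ is the $\tau$-free process on the live states that has a transition $s\xrightarrow{\alpha}s'$ whenever $s\Rightarrow\xrightarrow{\alpha}s'$ in $z$.

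The process $\mathrm{enc}_A(p)$ is flat, and its skeleton is $p$.

**Lemma 4.3.** *Flat processes over $A$ with simulation equivalent skeletons are coupled similar.*

*Proof.* Let $z$ and $z'$ be such processes. Let $R$ relate a state $s$ of $z$ to a state $t$ of $z'$ if $t$ is anchored and either

- $s$ is not live, or
- both are live and $\mathrm{sk}(s)\le_S\mathrm{sk}(t)$.

Then $z\,R\,z'$. We check that $R$ is a weak simulation. Let $s\,R\,t$.

- A step $s\xrightarrow{\tau}s'$ is matched by idling. If $s'$ is live, then so is $s$, and $\mathrm{sk}(s')\le_S\mathrm{sk}(s)$.
- Let $s\xrightarrow{\alpha}s'$ with $s'$ live. Then $s$ is live by condition 3. The simulation between the skeletons supplies a matching transition, whose target is anchored by condition 1.
- Let $s\xrightarrow{\alpha}s'$ with $s'$ not live. By condition 2, this happens only in the must case. Since $t$ is anchored, it has a weak $\alpha$-transition to a state weakly bisimilar to $B_A$. That state is anchored.

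For the coupling, there are $s\Rightarrow s_0$ and $t\Rightarrow t_0$ with $s_0\approx t_0$. Indeed, both can be taken weakly bisimilar to $\mathbf 0$ if $s$ is live, and to $B_A$ otherwise. So $(t_0,s)$ belongs to
$$R'=\{(u,v)\mid v\Rightarrow v'\approx u\text{ for some }v'\},$$
which is itself a coupled simulation. Hence $R\cup R'$ is a coupled simulation. The other direction is symmetric. ∎

Let $\equiv$ be a weak congruence. For $\tau$-free $p$ and $q$, write $p\equiv^\circ q$ if $\mathrm{enc}_A(p)\equiv\mathrm{enc}_A(q)$ for some finite nonempty $A$ containing their actions.

**Lemma 4.4.** *The choice of $A$ is immaterial, and $\equiv^\circ$ is a congruence in the sense of Definition 2.3.*

*Proof.* Let $T$ be a transducer without $\tau$-outputs, and let $A'$ be a finite nonempty set containing its outputs. Form $\widehat T$ by adding two edges $\bullet/\tau$ at every state of $T$. The first becomes $B_{A'}$. The second leads to a new state $\mathit{test}$, which has, for every $\alpha\in A$, an edge $\alpha/\tau$ that becomes $B_{A'}$.

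Consider $\widehat T[\mathrm{enc}_A(p)]$, and let $t$ be a state of $T$. Every state $t[s]$ is anchored. If $s$ is a state of $p$ or is $\mathbf 0$, then $t[s]$ is live, since it silently reaches $\mathit{test}[\mathbf 0]$. In the must case, $t[B_A]$ reaches no live state, since $\mathit{test}[B_A]$ always proceeds to $B_{A'}$.

It follows that this process is flat over $A'$. Its skeleton is $T[p]$ with some extra transitions $t[s]\xrightarrow{\beta}t'[\mathbf 0]$, coming from $\bullet$-edges. Each is simulated by $t[s]\xrightarrow{\beta}t'[s]$. By Lemma 4.3, the process is coupled similar to $\mathrm{enc}_{A'}(T[p])$. Therefore
$$\mathrm{enc}_A(p)\equiv\mathrm{enc}_A(q)\quad\text{implies}\quad \mathrm{enc}_{A'}(T[p])\equiv\mathrm{enc}_{A'}(T[q]).$$

Taking $T$ to be the identity on the actions of $p$ and $q$ shows that $A$ is immaterial. So $\equiv^\circ$ is an equivalence. It contains $\sim$ by Lemma 4.3. It is preserved by transducers, and hence by parallel composition and renaming.

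For derivatives, let $I$ be the identity transducer on $A$, and take $A'=A$. Let $U$ have an initial state with an edge $\alpha/\tau$ to $\widehat I$, and with two edges $\bullet/\tau$ that become $\mathbf 0$ and $B_A$. Then $U[\mathrm{enc}_A(p)]$ is flat, and its skeleton is bisimilar to $p/\alpha$. By Lemma 4.3, $p\equiv^\circ q$ implies $p/\alpha\equiv^\circ q/\alpha$. ∎

### 4.3 May and must testing

**Theorem 4.5.** *Let $\equiv$ be a weak congruence that is not PSPACE-hard.*

1. *If $\equiv$ implies may equivalence, then it implies weak simulation equivalence.*
2. *If $\equiv$ implies must equivalence, then it implies failure simulation equivalence.*

*Proof.* Use the may case for (1) and the must case for (2). The encoding takes polynomial time, so $\equiv^\circ$ is not PSPACE-hard.

Moreover, $a.\mathbf 0\not\equiv^\circ\mathbf 0$. In the may case, only $\mathrm{enc}_A(a.\mathbf 0)$ has the weak trace $a$. In the must case, only $\mathrm{enc}_A(a.\mathbf 0)$ can deadlock after $a$. By Lemma 4.4 and Theorem 3.9, ${\equiv^\circ}\subseteq{\equiv_S}$.

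Let $p\equiv q$, with visible actions in a finite nonempty set $A$. Define a $\tau$-free process $\bar p$ by putting $\bar s\xrightarrow{\alpha}\overline{s'}$ whenever $s\Rightarrow\xrightarrow{\alpha}s'$. In the must case, also take a fresh action $r_X$ for each $X\subseteq A$. Add $\bar s\xrightarrow{r_X}\mathbf 0$ whenever $s$ silently reaches a stable state refusing $X$. Let $A'$ be the resulting alphabet, and define $\bar q$ likewise.

We produce $\mathrm{enc}_{A'}(\bar p)$ from $p$ by a transducer $V$. Its initial state has loops $\alpha/\alpha$ for $\alpha\in A$, and two edges $\bullet/\tau$ that become $\mathbf 0$ and $B_{A'}$. In the must case, it also has an edge $\bullet/r_X$ to a state $v_X$ for each $X\subseteq A$, where:

- $v_X$ has an edge $\bullet/\tau$ that becomes $B_{A'}$, and an edge $\bullet/\tau$ to a state $\mathit{test}_X$;
- $\mathit{test}_X$ has, for each $\alpha\in X$, an edge $\alpha/\tau$ that becomes $B_{A'}$.

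By convergence, every state $\mathit{test}_X[s]$ is live or anchored. The state $v_X[s]$ is anchored, and it is live exactly when $s$ silently reaches a stable state refusing $X$. Its visible transitions, after any $\tau$-steps, lead only to non-live states. So $V[p]$ is flat over $A'$, and its skeleton is bisimilar to $\bar p$. The same holds for $q$. By Lemma 4.3,
$$\mathrm{enc}_{A'}(\bar p)\equiv V[p]\equiv V[q]\equiv \mathrm{enc}_{A'}(\bar q).$$

Thus $\bar p\equiv^\circ\bar q$, and so $\bar p\equiv_S\bar q$. Finally, $\{(s,t)\mid\bar s\le_S\bar t\}$ is a weak simulation, in which $\tau$-steps are matched by idling. In the must case, the $r_X$-transitions make it a failure simulation. ∎

### 4.4 Discussion

Unless P = PSPACE, failure simulation equivalence is therefore the coarsest weak congruence that is sound for must testing and decidable in polynomial time. Weak simulation equivalence has the same status for may testing. Every weak congruence strictly coarser than one of these, and still sound for the corresponding testing semantics, is PSPACE-hard. Hence the worst-case cost of the algorithms in [Cal13] cannot be avoided by moving to an intermediate weak congruence.

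## 5 Future work

**Finer semantics.** We do not classify the congruences strictly finer than $\equiv_{RS}$. Some are tractable, such as bisimilarity and the nested simulation equivalences. An extension of Lemma 3.5 that works under negation would be a natural next step.

**Internal behaviour.** Theorem 4.5 assumes that coupled similar processes are identified, and Lemma 4.3 depends on this. We make no claim about congruences that contain only weak or branching bisimilarity. We also leave open how tractable congruences may treat divergent processes.

## Summary

Every congruence on finite-state processes that contains bisimilarity and respects parallel composition, renaming and derivatives is PSPACE-hard, universal, equal to simulation equivalence, or contained in ready simulation equivalence. Unless P = PSPACE, simulation and ready simulation equivalence are therefore the coarsest tractable congruences that preserve traces and failures. For convergent processes, and among congruences containing coupled similarity, weak simulation and failure simulation equivalence have the same status for may and must testing.
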